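\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\oX}{\overline{X}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\oD}{\bar{D}}
\newcommand{\odiv}{\operatorname{\overline{div}}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ddt}{\left.\frac{d}{dt}\right|_{t=0}}

\begin{document}

\title[The fully nonlinear trace inequality]{A short proof of the fully nonlinear Sobolev trace inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

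\begin{abstract}
Case and Wang completed the $k$-Hessian energy to a symmetric multilinear form by means of a boundary operator, and deduced a sharp Sobolev trace inequality for $k$-admissible functions. Their operator is the outcome of two long inductions. We write it in closed form and obtain the symmetry from a single first variation, without induction. The inequality follows for all $k$-admissible functions of class $C^{1,1}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $X\subset\bR^n$ is a bounded domain with smooth boundary $M$, and $u_n$ is the derivative of $u$ along the outward unit normal $\nu$. Among all functions with given boundary values, the harmonic one minimizes
\[ -\int_X u\Delta u\,dx+\oint_M uu_n\,d\mu . \]
Behind this sharp trace inequality is Green's identity, which says that the associated bilinear form is symmetric. Case and Wang~\cite{CW} extended both facts to the $k$-Hessian $\sigma_k(D^2u)$, the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. Our aim is to give a simpler proof of their results.

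Write $\onabla$, $\oD^2$ and $\odiv$ for the gradient, Hessian and divergence of $M$, and $L=D\nu$ for its second fundamental form. By a \emph{boundary operator} we mean a map
\[ B_k\colon\left(C^1(\oX)\cap C^2(M)\right)^k\to C^0(M) \]
for which $B_k(w^1,\dotsc,w^k)$ is a multilinear expression, with continuous coefficients, in the data $(w^p,\onabla w^p,\oD^2w^p,w^p_n)$, $1\leq p\leq k$. It determines the form
\begin{equation}
 \label{eqn:Q}
 \mQ_k(u,w^1,\dotsc,w^k):=-\int_X u\,\sigma_k(D^2w^1,\dotsc,D^2w^k)\,dx+\oint_M u\,B_k(w^1,\dotsc,w^k)\,d\mu ,
\end{equation}
in which $\sigma_k$ has been polarized, and the energy $\mE_k(u):=\mQ_k(u,\dotsc,u)$. Both are defined on
\[ \mW:=\left\{u\in C^1(\oX)\cap W^{2,k}(X) : u|_M\in C^2(M)\right\} . \]

The first result is \cite[Proposition~1.1]{CW}, with an explicit formula added. The Newton tensors $T_j$ are recalled in Section~\ref{sec:bg}.

\begin{proposition}
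 \label{prop:main}
 Let $k\in\bN$. For $u\in C^\infty(\oX)$, set
 \begin{equation}
  \label{eqn:bY}
  b(u):=\int_0^{u_n}\sigma_{k-1}(\oD^2u+sL)\,ds,\qquad Y:=T_{k-2}(\oD^2u)\,L\onabla u ,
 \end{equation}
 and
 \begin{equation}
  \label{eqn:B}
  B_k(u):=b(u)+\frac{1}{k+1}\left(2\lp Y,\onabla u\rp+u\odiv Y\right).
 \end{equation}
 The polarization of~\eqref{eqn:B} is a boundary operator, and its form $\mQ_k$ is symmetric on $\mW$. Its energy is
 \begin{equation}
  \label{eqn:E}
  E(u):=-\int_X u\,\sigma_k(D^2u)\,dx+\oint_M u\,b(u)\,d\mu .
 \end{equation}
\end{proposition}

\begin{remark}
 In~\cite{CW} the arguments of $\mQ_k$ are taken from $C^2(X)\cap C^2(M)\cap C^1(\oX)$. Some integrability of the Hessians is implicit there, since otherwise the first integrand in~\eqref{eqn:Q} need not be integrable. We ask for $D^2u\in L^k$. The space $\mW$ contains $C^2(\oX)$, and also every $C^{1,1}$ function with smooth boundary values.
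\end{remark}

Let $\Gamma_k^+$ be the cone of symmetric matrices on which $\sigma_1,\dotsc,\sigma_k$ are positive. We call $u\in C^{1,1}(\oX)$ \emph{$k$-admissible} if $D^2u\in\overline{\Gamma_k^+}$ almost everywhere. Suppose that $X$ is \emph{$(k-1)$-convex}, meaning that $\sigma_j(L)>0$ for $1\leq j\leq k-1$. Then for each $f\in C^\infty(M)$ there is exactly one $k$-admissible $u_f\in C^{1,1}(\oX)$ with
\begin{equation}
 \label{eqn:dirichlet}
 \sigma_k(D^2u_f)=0\quad\text{a.e.\ in $X$},\qquad u_f|_M=f ;
\end{equation}
see~\cite{ITW} or \cite[Theorem~1.1]{QWX}. As in~\cite{CW}, this existence result serves only to define the right-hand side of the trace inequality.

\begin{theorem}
 \label{thm:main}
 Let $k\in\bN$, let $X$ be $(k-1)$-convex, and let $f\in C^\infty(M)$. Let $B_k$ be any boundary operator whose form $\mQ_k$ is symmetric on $C^\infty(\oX)$, for instance that of Proposition~\ref{prop:main}. Then
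 \begin{equation}
  \label{eqn:trace}
  \mE_k(u)\geq\mE_k(u_f)=\oint_M f\,B_k(u_f,\dotsc,u_f)\,d\mu
 \end{equation}
 for every $k$-admissible $u\in C^{1,1}(\oX)$ with $u|_M=f$.
\end{theorem}

This contains \cite[Theorem~1.4]{CW}, where $u$ is a $C^{1,1}$-limit of smooth extensions of $f$ with Hessian in $\Gamma_k^+$. For the operator~\eqref{eqn:B}, the inequality reads
\[ -\int_X u\,\sigma_k(D^2u)\,dx\geq\oint_M f\int_{u_n}^{(u_f)_n}\sigma_{k-1}(\oD^2f+sL)\,ds\,d\mu . \]

The difficulty lies in Proposition~\ref{prop:main}. Case and Wang work with $k+1$ independent functions. One induction symmetrizes the boundary integrals term by term and produces an operator of order up to four. A second induction shows that the excess derivatives cancel. Wang and Xu~\cite{WX} carried the inductive construction over to the complex $k$-Hessian. We know of no other proof for general $k$.

We instead differentiate the single functional~\eqref{eqn:E} and polarize at the end. The density $b$ is easy to find. Varying the interior term of~\eqref{eqn:E} in a direction $v$ that vanishes on $M$ leaves the boundary term $-\oint_M u\,\sigma_{k-1}(\oD^2u+u_nL)\,v_n\,d\mu$, and a primitive with respect to $u_n$ cancels it. Once $b$ is kept in the form of an integral, the cancellations needed for general $v$ reduce to one use of the fundamental theorem of calculus, in~\eqref{eqn:divP} below.

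Several ingredients have precedents. The energy~\eqref{eqn:E} is not new: with $b$ expanded as an alternating sum, it is a multiple of the diagonal of the form built in \cite[Section~3]{CW}, and the complex version of that sum is displayed in~\cite{WX}. Boundary terms that cancel the variation of the normal derivative are familiar in the physics of galileons. Dyer and Hinterbichler~\cite{DH} found them in all degrees for flat boundaries. Padilla and Sivanesan~\cite{PS} treated curved boundaries in low degrees, using primitives with respect to the normal derivative as we do. Lemma~\ref{lem:div} is a one-parameter form of the divergence identities in~\cite{Chen} and \cite[Lemma~4.1]{CW}. Lemma~\ref{lem:linearization} parallels the linearization of Chen's boundary curvature in~\cite{CW18}, where symmetry of a conformal energy is likewise deduced from a first variation. The convexity argument leading from symmetry to~\eqref{eqn:trace} is that of \cite[Section~5]{CW}. Our contribution is the formula~\eqref{eqn:B} and the direct proof of Proposition~\ref{prop:main}. No result of these papers is assumed.

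Section~\ref{sec:bg} recalls standard material. Proposition~\ref{prop:main} is proved in Section~\ref{sec:polarized}, and Theorem~\ref{thm:main} in Section~\ref{sec:variation}. Section~\ref{sec:example} compares our formula with that of~\cite{CW} when $k=2$.

\section{Preliminaries}
\label{sec:bg}

Repeated indices are summed. Along $M$ we use an orthonormal frame with $e_n=\nu$, and Greek indices are tangential. Symmetric two-tensors are identified with endomorphisms.

\subsection{Newton tensors}
In terms of the generalized Kronecker delta, a symmetric matrix $A$ has
\[ \sigma_j(A)=\frac{1}{j!}\delta^{a_1\dots a_j}_{c_1\dots c_j}A_{a_1c_1}\dotsm A_{a_jc_j},\qquad
 T_j(A)_{ac}:=\frac{1}{j!}\delta^{aa_1\dots a_j}_{cc_1\dots c_j}A_{a_1c_1}\dotsm A_{a_jc_j}, \]
with $\sigma_0=1$, $T_0=I$ and $T_{-1}=0$. The matrix $T_j(A)$ is symmetric, and the differential of $\sigma_j$ at $A$ is $\lp T_{j-1}(A),\cdot\,\rp$. If $A$ is $n\times n$ and $A'=(A_{\alpha\beta})$ is its upper left block of size $n-1$, then
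\begin{equation}
 \label{eqn:block}
 T_{k-1}(A)_{nn}=\sigma_{k-1}(A'),\qquad T_{k-1}(A)_{\alpha n}=-T_{k-2}(A')_{\alpha\beta}A_{\beta n}.
\end{equation}
Indeed, in the first sum no summed index can equal $n$. In the second, exactly one of the $k-1$ upper summed indices does, and $\delta^{\alpha n\alpha_2\dots}_{n\beta\beta_2\dots}=-\delta^{\alpha\alpha_2\dots}_{\beta\beta_2\dots}$.

For a symmetric two-tensor $A$ on a Riemannian manifold and $j\geq1$, the product rule gives
\begin{equation}
 \label{eqn:divT}
 \nabla_cT_j(A)_{ac}=\frac{1}{(j-1)!}\delta^{aa_1\dots a_j}_{cc_1\dots c_j}(\nabla_cA_{a_1c_1})A_{a_2c_2}\dotsm A_{a_jc_j}.
\end{equation}
Only the part of $\nabla_cA_{a_1c_1}$ that is skew in $c,c_1$ contributes. In particular, $T_j(D^2u)$ is divergence-free in $X$, as observed by Reilly~\cite{Reilly}.

We need two classical facts about the cone~\cite{Garding,CNS}: $\overline{\Gamma_k^+}$ is convex, and $T_{k-1}(A)$ is positive semidefinite for $A\in\overline{\Gamma_k^+}$.

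\subsection{Approximation}
Give $\mW$ the sum of the norms of $C^1(\oX)$, $W^{2,k}(X)$ and $C^2(M)$. By H\"older's inequality, the form $\mQ_k$ of any boundary operator is continuous on $\mW^{k+1}$. The next lemma therefore lets us compute with smooth functions.

\begin{lemma}
 \label{lem:density}
 $C^\infty(\oX)$ is dense in $\mW$. An element of $\mW$ that vanishes on $M$ is a limit of smooth functions that vanish on $M$.
\end{lemma}

\begin{proof}
 The boundary values of $u\in\mW$ have an extension in $C^2(\oX)$, which is a $C^2$-limit of smooth functions. Subtracting it, we may assume $u|_M=0$. A partition of unity and boundary charts reduce us to a compactly supported function on a closed half-space that vanishes on the bounding hyperplane. Its odd reflection is $C^1$, and hence lies in $W^{2,k}(\bR^n)$. Radial mollifications of the reflection are smooth and odd, and they converge in $C^1$ and in $W^{2,k}$.
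\end{proof}

\section{Construction of the polarized functional}
\label{sec:polarized}

Fix $u\in C^\infty(\oX)$. For $s\in\bR$, abbreviate
\[ T:=T_{k-1}(D^2u),\qquad A_s:=\oD^2u+sL,\qquad N_s:=T_{k-2}(A_s),\qquad \xi:=L\onabla u , \]
so that $Y=N_0\xi$. For any function $\varphi$ on $M$, the Gauss and Weingarten formulas give the Euclidean derivative
\begin{equation}
 \label{eqn:GW}
 D_{e_\beta}(\onabla u+\varphi\nu)=(\oD^2u+\varphi L)_{\alpha\beta}\,e_\alpha+(\varphi_\beta-\xi_\beta)\,\nu .
\end{equation}
Each of the two lemmas below comes from one choice of $\varphi$.

\begin{lemma}
 \label{lem:div}
 For each constant $s$, we have $\odiv N_s=-(\partial_sN_s)\,\xi$.
\end{lemma}

\begin{proof}
 Both sides vanish if $k\leq2$, so let $k\geq3$. Take $\varphi=s$ in~\eqref{eqn:GW} and differentiate once more, in normal coordinates at a point of $M$. The $e_\alpha$-component of $\partial_\gamma\partial_\beta(\onabla u+s\nu)$ at that point is
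 \[ \onabla_\gamma(A_s)_{\alpha\beta}-\xi_\beta L_{\alpha\gamma}, \]
 so this expression is symmetric in $\beta,\gamma$. Hence so is $\onabla_\gamma(A_s)_{\alpha\beta}+\xi_\gamma L_{\alpha\beta}$. In~\eqref{eqn:divT}, with $j=k-2$, we may therefore replace $\onabla_\gamma(A_s)_{\alpha_1\gamma_1}$ by $-\xi_\gamma L_{\alpha_1\gamma_1}$. This gives
 \[ (\odiv N_s)_\alpha=-\frac{1}{(j-1)!}\delta^{\alpha\alpha_1\dots\alpha_j}_{\gamma\gamma_1\dots\gamma_j}\,\xi_\gamma L_{\alpha_1\gamma_1}(A_s)_{\alpha_2\gamma_2}\dotsm(A_s)_{\alpha_j\gamma_j}, \]
 which equals $-(\partial_sN_s)_{\alpha\gamma}\xi_\gamma$ because $\partial_sA_s=L$.
\end{proof}

\begin{lemma}
 \label{lem:linearization}
 Let $P$ be the symmetric tensor $\int_0^{u_n}N_s\,ds$ on $M$. For all $w\in C^\infty(\oX)$,
 \[ \ddt b(u+tw)=\lp T\nu,Dw\rp+\odiv(P\onabla w)-\lp Y,\onabla w\rp . \]
\end{lemma}

\begin{proof}
 Taking $\varphi=u_n$ in~\eqref{eqn:GW} shows that $D^2u$ has tangential block $A_{u_n}$ and mixed part $\onabla(u_n)-\xi$. By~\eqref{eqn:block}, the normal and tangential parts of $T\nu$ are
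 \[ T_{nn}=\sigma_{k-1}(A_{u_n}),\qquad (T\nu)^\top=-N_{u_n}\bigl(\onabla(u_n)-\xi\bigr). \]
 Differentiating the integral that defines $P$ and using Lemma~\ref{lem:div}, we get
 \begin{equation}
  \label{eqn:divP}
  \begin{split}
   \odiv P&=N_{u_n}\onabla(u_n)-\int_0^{u_n}(\partial_sN_s)\,\xi\,ds\\
   &=N_{u_n}\bigl(\onabla(u_n)-\xi\bigr)+N_0\xi=Y-(T\nu)^\top .
  \end{split}
 \end{equation}
 Differentiating the integral that defines $b$, we get
 \[ \ddt b(u+tw)=T_{nn}w_n+\lp P,\oD^2w\rp=T_{nn}w_n+\odiv(P\onabla w)-\lp\odiv P,\onabla w\rp . \]
 Now substitute~\eqref{eqn:divP}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
 By Lemma~\ref{lem:div} at $s=0$,
 \[ \odiv Y=\lp N_0,\onabla\xi\rp-\lp(\partial_sN_s)|_{s=0}\,\xi,\xi\rp , \]
 which involves only $\onabla u$ and $\oD^2u$. Thus $B_k(u)$ is a polynomial in $(u,\onabla u,\oD^2u,u_n)$ with smooth coefficients. It is homogeneous of degree $k$, as one sees by rescaling $s$ in~\eqref{eqn:bY}. Its polarization is therefore a boundary operator.

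 Next we compute the first variation of $E$. For $v,w\in C^\infty(\oX)$, put
 \[ F(u;v):=-\int_X v\,\sigma_k(D^2u)\,dx+\oint_M v\,b(u)\,d\mu,\qquad \Lambda(v,w):=\ddt F(u+tw;v). \]
 Since $T$ is divergence-free, the interior part of $\Lambda(v,w)$ is
 \[ -\int_X v\lp T,D^2w\rp\,dx=\int_X\lp TDv,Dw\rp\,dx-\oint_M v\lp T\nu,Dw\rp\,d\mu . \]
 The last term cancels against the first term of Lemma~\ref{lem:linearization}, leaving
 \begin{equation}
  \label{eqn:Lambda}
  \Lambda(v,w)=\int_X\lp TDv,Dw\rp\,dx-\oint_M\lp P\onabla v,\onabla w\rp\,d\mu-\oint_M v\lp Y,\onabla w\rp\,d\mu .
 \end{equation}
 The first two integrals are symmetric in $v$ and $w$. Hence
 \begin{align*}
  \Lambda(u,v)-\Lambda(v,u)&=\oint_M\left(v\lp Y,\onabla u\rp-u\lp Y,\onabla v\rp\right)d\mu\\
  &=\oint_M v\left(2\lp Y,\onabla u\rp+u\odiv Y\right)d\mu .
 \end{align*}
 Moreover $\Lambda(v,u)=kF(u;v)$, because $F(u;v)$ is homogeneous of degree $k$ in $u$. As $E(u)=F(u;u)$, we conclude that
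 \begin{equation}
  \label{eqn:gradient}
  \begin{split}
   \ddt E(u+tv)&=F(u;v)+\Lambda(u,v)\\
   &=(k+1)F(u;v)+\oint_M v\left(2\lp Y,\onabla u\rp+u\odiv Y\right)d\mu\\
   &=(k+1)\,\mQ_k(v,u,\dotsc,u).
  \end{split}
 \end{equation}

 Finally, $E$ is a homogeneous polynomial of degree $k+1$ on $C^\infty(\oX)$, so it is the diagonal of a symmetric $(k+1)$-linear form $S$. The left-hand side of~\eqref{eqn:gradient} equals $(k+1)S(v,u,\dotsc,u)$. For fixed $v$, the symmetric $k$-linear forms $S(v,\cdot,\dotsc,\cdot)$ and $\mQ_k(v,\cdot,\dotsc,\cdot)$ thus agree on the diagonal, and so they are equal. Therefore $\mQ_k=S$ is symmetric and $\mE_k=E$ on $C^\infty(\oX)$. Both statements extend to $\mW$ by Lemma~\ref{lem:density}.
\end{proof}

\section{The first and second variation}
\label{sec:variation}

In this section $B_k$ is any boundary operator for which $\mQ_k$ is symmetric on $C^\infty(\oX)$, and hence on $\mW$.

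\begin{proposition}
 \label{prop:variation}
 If $u,v\in\mW$ and $v|_M=0$, then
 \begin{align*}
  \ddt\mE_k(u+tv)&=-(k+1)\int_X v\,\sigma_k(D^2u)\,dx,\\
  \left.\frac{d^2}{dt^2}\right|_{t=0}\mE_k(u+tv)&=(k+1)\int_X\lp T_{k-1}(D^2u)Dv,Dv\rp\,dx .
 \end{align*}
\end{proposition}

\begin{proof}
 By symmetry, the two derivatives are $(k+1)\mQ_k(v,u,\dotsc,u)$ and $k(k+1)\mQ_k(v,v,u,\dotsc,u)$. Neither has a boundary term, since $v|_M=0$. This proves the first formula. For the second, note that
 \begin{align*}
  k\mQ_k(v,v,u,\dotsc,u)&=-\int_X v\lp T_{k-1}(D^2u),D^2v\rp\,dx\\
  &=\int_X\lp T_{k-1}(D^2u)Dv,Dv\rp\,dx .
 \end{align*}
 The last equality is an integration by parts when $u$ and $v$ are smooth. It holds in general by Lemma~\ref{lem:density}, because both integrals are continuous on $\mW\times\mW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Both $u$ and $u_f$ lie in $\mW$, and $v:=u-u_f$ vanishes on $M$. Consider the polynomial $e(t):=\mE_k(u_f+tv)$. Proposition~\ref{prop:variation} and~\eqref{eqn:dirichlet} give $e'(0)=0$. For $0\leq t\leq1$ the function $u_f+tv$ is $k$-admissible, since $\overline{\Gamma_k^+}$ is convex. Its Newton tensor $T_{k-1}$ is then positive semidefinite almost everywhere, so $e''(t)\geq0$ by Proposition~\ref{prop:variation}. Hence $e(1)\geq e(0)$, which is the inequality in~\eqref{eqn:trace}. The equality in~\eqref{eqn:trace} follows from~\eqref{eqn:Q} and~\eqref{eqn:dirichlet}.
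\end{proof}

\section{The case $k=2$}
\label{sec:example}

Let $H$ be the trace of $L$ and let $\oDelta$ be the Laplacian of $M$. For $k=2$ we have $Y=L\onabla u$, and~\eqref{eqn:B} becomes
\[ B_2(u)=u_n\oDelta u+\frac12Hu_n^2+\frac23\lp L\onabla u,\onabla u\rp+\frac13u\odiv(L\onabla u). \]
One can remove the last term by adding to $E$ the functional $\frac12\oint_M u\lp L\onabla u,\onabla u\rp\,d\mu$, which depends only on $u|_M$. Its derivative in the direction $v$ is
\[ -\oint_M v\left(\frac12\lp L\onabla u,\onabla u\rp+u\odiv(L\onabla u)\right)d\mu . \]
So the modified energy satisfies~\eqref{eqn:gradient} with $B_2(u)$ replaced by
\[ u_n\oDelta u+\frac12Hu_n^2+\frac12\lp L\onabla u,\onabla u\rp . \]
By the last step in the proof of Proposition~\ref{prop:main}, the polarization of this expression also gives a symmetric form. It is the operator of \cite[Proposition~1.3]{CW}, and Theorem~\ref{thm:main} applies to it on every domain with $H>0$.

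\end{document}
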